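\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{introA}{Theorem~\ref{thm:dsq}}
\newtheorem*{introB}{Theorem~\ref{thm:inv}}
\newtheorem*{introC}{Theorem~\ref{thm:Aform}}
\newtheorem*{introD}{Corollary~\ref{cor:hom}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[A matrix approach to the MCS-DGA]{A matrix approach to the DGA of a Morse complex sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Henry and Rutherford attached a differential graded algebra (DGA) to each Morse complex sequence (MCS) on a nearly plat Legendrian front by counting chord paths. We give short proofs of their three main theorems: the differential squares to zero, equivalent MCSs have isomorphic linearized complexes, and an $A$-form MCS yields the Chekanov-Eliashberg DGA twisted by an augmentation. Once the count of chord paths is added to the matrix of the Morse differential, crossings and handleslides act by gauge transformations, and a few matrix identities replace the case analysis. The argument also shows that equivalent MCSs have isomorphic DGAs before linearization.
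\end{abstract}

\maketitle

\section{Introduction}

In this article we give a short algebraic proof of the main theorems of Henry and Rutherford \cite{HR13} on the differential graded algebra (DGA) of a Morse complex sequence.

A Morse complex sequence (MCS) decorates the front of a Legendrian knot $L\subset\R^3$ with handleslide marks and with a chain complex on each of a sequence of vertical lines. The notion is due to Pushkar and was developed by Henry \cite{He}; it models the fiberwise Morse complexes of a generating family. Henry and Rutherford use an MCS to define a derivation $d$ of the free $\Z_2$-algebra $\A$ on the crossings and right cusps of $L$. It counts chord paths, which are sequences of vertical segments traveling leftward through the front. The derivation has no constant terms, and its linear part $d_1$ acts on the span $A$ of the generators. As in \cite{HR13}, all fronts are nearly plat.

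The first two results are Theorems 5.4 and 5.5 of \cite{HR13}. We prove the second in a stronger form, since the original concerns only the linearized complexes.

\begin{introA}
For every MCS on $L$, the derivation $d$ has degree $-1$ and satisfies $d^2=0$. Thus $(\A,d)$ is a DGA.
\end{introA}

\begin{introB}
Equivalent MCSs on $L$ have DGAs that are isomorphic by a triangular automorphism of $\A$ without constant terms. In particular, their linearized complexes are isomorphic.
\end{introB}

The algebra $\A$ also carries the Chekanov-Eliashberg differential $\partial$ \cite{Ch,Ng}, which an augmentation $\epsilon$ twists into a differential $\partial^\epsilon$. The third result, Theorem 7.3 of \cite{HR13}, and its corollary compare the two constructions.

\begin{introC}
The marked crossings of an $A$-form MCS define an augmentation $\epsilon$, and $d=\partial^\epsilon$.
\end{introC}

\begin{introD}
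The graded groups that occur as $H_*(A,d_1)$ for an MCS on $L$ are exactly those that occur as $H_*(A,\partial_1^\epsilon)$ for an augmentation $\epsilon$.
\end{introD}

The proofs in \cite{HR13} build graphs out of chord paths with an exceptional step or branching and classify the local behavior of such paths. Further graphs handle two of the MCS moves, and a gluing argument handles the comparison with $\partial$. We instead add, on each vertical line, the matrix of the Morse differential to the matrix counting the chord paths that start on that line. Across a crossing or handleslide, the sum $Y$ changes by a gauge transformation $Y\mapsto G^{-1}(YG+dG)$. Such transformations preserve the equation $dY=Y^2$, and this gives $d^2=0$. The other results all come from one change of variables, Lemma~\ref{lem:change}.

The matrix tools have precedents in the study of $\partial$. Sivek \cite[Section 2.2]{Si} introduced the count of half-disks used below and proved the equation $\partial Y=Y^2$ for it by gluing disks. Matrix equations of gauge type appear in \cite{FR,He,NRSSZ}, and Rutherford and Sullivan \cite{RS} use them to define their cellular DGA and to prove that its differential squares to zero. The matrices $B_k(b)$ are the factors of K\'alm\'an's path matrix \cite{Ka}; see \cite{LR} for noncommuting entries. Moving a triangular matrix through such a product by changing variables is a standard device for braid varieties \cite{CGGS}. What we add is the gauge description of chord paths, together with the control of constant terms that yields Theorem~\ref{thm:inv}. The later paper \cite{HR15} applies the theorems of \cite{HR13}, and we know of no other proof of them. From \cite{HR13} we use only the definitions.

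\subsection{Outline of the article}
Section~\ref{sec:back} collects the definitions. In Section~\ref{sec:matrix} we compute $d$ and $\partial$ by a single recursion and prove Theorem~\ref{thm:dsq}. Section~\ref{sec:inv} contains the change of variables and the proof of Theorem~\ref{thm:inv}. Section~\ref{sec:CE} proves Theorem~\ref{thm:Aform} and Corollary~\ref{cor:hom}.

\section{Background}\label{sec:back}

Fix the front $L$ of a Legendrian knot and a $\Z$-valued Maslov potential $\mu$, so that at each cusp the potential of the upper strand exceeds that of the lower strand by one. On any vertical line we number the strands from the top and write $\mu(i)$ for the potential of strand $i$.

The front is \emph{nearly plat}: it is a small generic perturbation of a front whose left cusps share one $x$-coordinate and whose right cusps share another. Reading from left to right, we meet the left cusps, then the crossings $b_1,\dots,b_s$, then the right cusps. In the \emph{middle region}, between the left and the right cusps, there are $n$ strands. At either end of this region, strands $2i-1$ and $2i$ lead to a common cusp; on the right we call it $a_i$. The crossing $b_t$ involves strands $k_t$ and $k_t+1$. We assume $s\ge1$, since otherwise $L$ is the unknot with two cusps and the differentials $d$ and $\partial$ below vanish.

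Let $\A$ be the free unital $\Z_2$-algebra on the $b_t$ and $a_i$. It is graded by $|a_i|=1$ and $|b_t|=\mu(k_t)-\mu(k_t+1)$, with strands numbered just to the left of $b_t$. Let $\A_t$ be the unital subalgebra generated by $b_1,\dots,b_t$. A bar denotes the constant term of an element of $\A$ or of a matrix over $\A$.

A \emph{triangular automorphism} is a graded algebra map $\Phi:\A\to\A$ with $\Phi(b_t)\in b_t+\A_{t-1}$ and $\Phi(a_i)\in a_i+\A_s$. These maps form a group. An automorphism or derivation is \emph{without constant terms} if it sends every generator into the ideal $\mathfrak m$ of elements with constant term zero. A differential $d$ without constant terms induces the \emph{linearized complex} $(A,d_1)$ on $A=\mathfrak m/\mathfrak m^2$. A DGA isomorphism without constant terms induces an isomorphism of linearized complexes.

We write $E_{ij}$ for the matrix units and $P_k$ for the permutation matrix of the transposition $\sigma=(k\ k+1)$. \emph{Unitriangular} means upper triangular with ones on the diagonal.

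\subsection{The Chekanov-Eliashberg DGA}
We use Ng's description \cite{Ng}. On a nearly plat front, an \emph{admissible disk} for a generator $q$ is an embedded disk with boundary on $L$ whose vertical slices are intervals. Its rightmost point is $q$ and its leftmost point is a left cusp. Elsewhere its boundary is smooth, except for convex corners at which the disk fills the top or bottom quadrant of a crossing. Its word is the product of these corners, read counterclockwise from $q$. The element $\partial q$ is the sum of these words, plus $1$ if $q$ is a right cusp, and $\partial$ is extended as a derivation.

Let $\epsilon:\A\to\Z_2$ be a unital algebra map that vanishes on generators of nonzero degree. Define an involution $\phi^\epsilon$ of $\A$ by $q\mapsto q+\epsilon(q)$ on generators, and set $\partial^\epsilon=\phi^\epsilon\partial\phi^\epsilon$. The constant term of $\partial^\epsilon q$ is $\epsilon(\partial q)$. We call $\epsilon$ an \emph{augmentation} if $\epsilon\partial=0$, that is, if $\partial^\epsilon$ is without constant terms.

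\subsection{Morse complex sequences}
A \emph{handleslide mark} is a vertical segment that avoids crossings and cusps and joins two strands $k<l$ of equal potential. Its \emph{matrix} is $H=I+E_{kl}$. The following is the definition of \cite[Section 4.1]{HR13} in matrix notation.

\begin{definition}\label{def:MCS}
An \emph{MCS} consists of finitely many handleslide marks, vertical lines $x_1<x_2<\cdots$ cutting $L$ into tangles with one crossing, cusp or mark each, and a chain complex $C_m$ over $\Z_2$ on each line. The complex $C_m$ has one basis vector $e_i$ of degree $\mu(i)$ for each strand. Its differential has degree $-1$ and is given on row vectors by $e\mapsto eD_m$, with $D_m$ strictly upper triangular. The tangle between $x_m$ and $x_{m+1}$ imposes one of these conditions.
\begin{enumerate}
\item At a mark with matrix $H$, we have $D_{m+1}=HD_mH$.
\item At a crossing of strands $k,k+1$, we have $(D_m)_{k,k+1}=0$ and $D_{m+1}=P_kD_mP_k$.
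\item At a right cusp of strands $k,k+1$, we have $(D_m)_{k,k+1}=1$, and $C_{m+1}$ is the quotient of $C_m$ by the span of $e_k$ and $e_kD_m$, with the basis given by the surviving strands. At a left cusp the same holds with $m$ and $m+1$ exchanged.
\end{enumerate}
At the two outermost cusps, the complex outside the front is taken to be zero.
\end{definition}

The quotient in (3) adds $(D_m)_{i,k+1}(D_m)_{kj}$ to the coefficient between surviving strands $i$ and $j$. This term vanishes when both strands are above the cusp or both are below it. Conjugation by $H$ does not change the coefficient between adjacent strands either. Following a pair of strands from their common cusp to the middle region, we conclude that
\begin{equation}\label{eq:cusp}
(D_m)_{2i-1,2i}=1
\end{equation}
whenever $x_m$ lies in the middle region and is left of $b_1$ or right of $b_s$.

An MCS is in \emph{$A$-form} if each left cusp adds a direct summand $e_k\mapsto e_{k+1}$ to the complex, and the only marks are as follows: each crossing in some set of \emph{marked} crossings has one mark immediately to its left, joining its two strands.

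\subsection{The MCS moves}
Equivalence of MCSs is generated by the fifteen moves of \cite[Section 4.3]{HR13} and their reflections. A move is a local modification: it takes place in a vertical strip $T$ and changes neither the marks nor the complexes outside $T$ (see also \cite[Section 2.2]{HR15}). We need only that each move is of one of four types.

\begin{enumerate}
\item[(I)] (Moves 1--6.) The strip contains no crossing or cusp, and the product from left to right of the matrices of its marks is unchanged. These moves cancel two equal marks, exchange two commuting marks, or exchange two marks and insert their commutator.
\item[(II)] (Moves 7, 8, 10.) A mark slides through a crossing of strands $k,k+1$, and it does not join these two strands. Its matrix $H$ becomes $P_kHP_k$.
\item[(III)] (Moves 9, 11--14.) The strip contains a cusp and no crossing.
\item[(IV)] (Move 15.) On a line $x_m$ choose strands $i<j$ with $\mu(i)=\mu(j)-1$. The move inserts marks joining $u$ to $j$ whenever $(D_m)_{ui}=1$, and $i$ to $v$ whenever $(D_m)_{jv}=1$, or it removes such a collection. Since $u<i<j<v$, the product of their matrices is
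\[
I+D_mK+KD_m,\qquad K=E_{ij}.
\]
\end{enumerate}

\subsection{Chord paths}
A \emph{chord} $[i,j]$ is a segment of one of the lines $x_m$ joining strands $i<j$. We recall the paths with convex corners of \cite[Section 5.1]{HR13}, except that we let a path begin at any chord.

\begin{definition}\label{def:path}
A \emph{chord path} is a nonempty sequence of chords on consecutive lines, moving to the left. A chord $[i,j]$ on $x_{m+1}$ may be followed by a chord on $x_m$ according to these rules.
\begin{enumerate}
\item Across a mark joining $k<l$, the next chord is $[i,j]$. It may instead be $[l,j]$ if $i=k$ and $l<j$, or $[i,k]$ if $j=l$ and $i<k$.
\item Across a crossing $b$ of strands $k,k+1$, we require $[i,j]\ne[k,k+1]$, and the next chord is $[\sigma(i),\sigma(j)]$. If $j=k$ or $i=k+1$, it may instead be $[i,j]$. Then $b$ is a \emph{lower} or an \emph{upper corner}, respectively.
\item Across a right cusp, the chord follows its two strands.
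\end{enumerate}
The last chord $[i,j]$ lies on a line $x_{m+1}$ immediately to the right of a crossing $b$ of strands $k,k+1$. It must satisfy $j=k$ or $i=k+1$, and also $(D_m)_{ij}=1$. The \emph{word} of the path consists of the upper corners from right to left, then $b$, then the lower corners from left to right.
\end{definition}

For a generator $q$, let $dq$ be the sum of the words of the chord paths whose first chord lies immediately to the left of $q$ and joins the two strands of $q$. Extend $d$ to $\A$ as a derivation. It is without constant terms. In \cite{HR13} only words of degree $|q|-1$ are included in $dq$. We will see that our sum is homogeneous of that degree, so the definitions agree.

\section{Computing the differential with matrices}\label{sec:matrix}

\subsection{Gauge transformations}
Let $d$ be any derivation of $\A$, applied to matrices entry by entry. For $n\times n$ matrices $Y$ and $G$ over $\A$, with $G$ invertible, set
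\[
Y*G=G^{-1}(YG+dG).
\]
The Leibniz rule gives $(Y*G)*G'=Y*(GG')$. For constant $G$ the operation is conjugation. For $b\in\A$, put
\[
B_k(b)=(I+bE_{k,k+1})P_k,\qquad\text{so that}\qquad B_k(b)^{-1}=P_k(I+bE_{k,k+1}).
\]

\begin{lemma}\label{lem:gauge}
Let $Y$ be strictly upper triangular.
\begin{enumerate}
\item If $U$ is unitriangular, then $Y*U$ is strictly upper triangular, and $(Y*U)_{k,k+1}=Y_{k,k+1}+dU_{k,k+1}$ for all $k$.
\item If $db=Y_{k,k+1}$, then $Y'=Y*B_k(b)$ is strictly upper triangular, with
\begin{equation}\label{eq:cross}
\begin{aligned}
Y'_{ik}&=Y_{i,k+1}+Y_{ik}\,b &&(i<k),\\
Y'_{k+1,j}&=Y_{kj}+b\,Y_{k+1,j} &&(j>k+1),\\
Y'_{k,k+1}&=0,\\
Y'_{ij}&=Y_{\sigma(i),\sigma(j)} &&(\text{all other } i<j).
\end{aligned}
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), the matrix $YU+dU$ is strictly upper triangular with the stated $(k,k+1)$ entries, and multiplication by $U^{-1}$ preserves both properties. For (2), write $E=E_{k,k+1}$. Since $E^2=EYE=0$,
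\[
Y*(I+bE)=Y+bEY+YEb+(db)E.
\]
The last term cancels the $(k,k+1)$ entry of $Y$. Conjugation by $P_k$ therefore leaves the matrix strictly upper triangular, and it gives \eqref{eq:cross}.
\end{proof}

\subsection{Matrix sequences}
The rows and columns of our matrices are indexed by the strands on a vertical line. For $B_{k_t}(b_t)$, the rows refer to the left of $b_t$ and the columns to its right. A matrix has \emph{degree $p$} if each $(i,j)$ entry is homogeneous of degree $\mu(i)-\mu(j)+p$. Degrees add under multiplication. Thus $D_m$ has degree $-1$, the matrices of marks and $B_{k_t}(b_t)^{\pm1}$ have degree $0$, and the matrix $K$ in (IV) has degree $1$.

\begin{definition}
A \emph{matrix sequence} $\U=(D;U_1,\dots,U_s)$ consists of
\begin{itemize}
\item a constant strictly upper triangular matrix $D$ of degree $-1$ with $D^2=0$, indexed by the strands just left of $b_1$, and
\item unitriangular matrices $U_t$ of degree $0$ over $\A_{t-1}$, indexed by the strands just left of $b_t$.
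\end{itemize}
Its \emph{differential} is the derivation $d$ defined, starting from $Y_0=D$, by
\begin{equation}\label{eq:rec}
\begin{gathered}
Z_t=Y_{t-1}*U_t,\qquad db_t=(Z_t)_{k_t,k_t+1},\qquad Y_t=Z_t*B_{k_t}(b_t),\\
da_i=1+(Y_s)_{2i-1,2i}.
\end{gathered}
\end{equation}
\end{definition}

This is a recursion, because computing $Z_t$ uses $d$ only on $\A_{t-1}$. By induction and Lemma~\ref{lem:gauge}, the matrices $Z_t$ and $Y_t$ are strictly upper triangular of degree $-1$, with entries in $\A_{t-1}$ and $\A_t$ respectively, and $d$ has degree $-1$.

Given an MCS, choose as \emph{base line} any line $x_p$ in the middle region to the left of $b_1$. Let $D=D_p$. Let $U_t$ be the product, from left to right, of the matrices of the marks between $b_{t-1}$ and $b_t$; for $t=1$, use the marks between the base line and $b_1$. We call this the matrix sequence of the MCS. Also put $J=\sum_iE_{2i-1,2i}$.

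\begin{proposition}\label{prop:count}
The chord path derivation $d$ of an MCS is the differential of its matrix sequence. The Chekanov-Eliashberg differential $\partial$ is the differential of $(J;I,\dots,I)$.
\end{proposition}

\begin{proof}
For $x_m$ in the middle region, let $(X_m)_{ij}$ be the sum of the words of the chord paths beginning with $[i,j]$ on $x_m$, and let $(X_m)_{ij}=0$ for $i\ge j$. Set
\[
M_m=D_m+X_m.
\]
No path begins to the left of $b_1$, so $M_p=D$. We compute $M_{m+1}$ by sorting paths according to their first step.

At a mark with matrix $H=I+E_{kl}$, Definition~\ref{def:path}(1) says that
\[
X_{m+1}=X_m+E_{kl}X_m+X_mE_{kl}=HX_mH.
\]
The same rule holds for $D_m$, so $M_{m+1}=M_m*H$.

At a crossing $b$ of strands $k,k+1$, we have $db=(X_m)_{k,k+1}=(M_m)_{k,k+1}$. A path beginning with $[i,k]$ on $x_{m+1}$ follows its strands, has a lower corner at $b$, or ends at once. Hence
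\[
(X_{m+1})_{ik}=(X_m)_{i,k+1}+(X_m)_{ik}\,b+(D_m)_{ik}\,b.
\]
Adding $(D_{m+1})_{ik}=(D_m)_{i,k+1}$ gives the first line of \eqref{eq:cross} for $Y=M_m$ and $Y'=M_{m+1}$. The second line is obtained in the same way, with $b$ at the start of the word. Both $X_{m+1}$ and $D_{m+1}$ vanish in position $(k,k+1)$, and the remaining entries of both are permuted by $\sigma$. Thus $M_{m+1}=M_m*B_k(b)$.

A path from $a_i$ begins on adjacent strands, so it cannot jump along a mark before reaching $b_s$. On the line $x_m$ just right of $b_s$, equation \eqref{eq:cusp} therefore gives $da_i=(X_m)_{2i-1,2i}=1+(M_m)_{2i-1,2i}$. We have verified \eqref{eq:rec}, with $Z_t$ and $Y_t$ equal to the matrices $M_m$ on the two sides of $b_t$.

For $\partial$, form on each vertical line of the middle region the matrix whose $(i,j)$ entry is the sum of the words of the \emph{half-disks} with right edge $[i,j]$. These are defined like admissible disks, with that edge in place of the rightmost point. To the left of $b_1$ this matrix is $J$. Just right of a crossing, a half-disk with edge $[i,k]$ or $[k+1,j]$ either follows its strands or has a corner at the crossing. No half-disk has edge $[k,k+1]$, and all others follow their strands. This is \eqref{eq:cross} again. Closing a half-disk at $b_t$ or $a_i$ gives the formulas for $\partial b_t$ and $\partial a_i$ in \eqref{eq:rec}.
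\end{proof}

\subsection{Proof that $d^2=0$}

\begin{theorem}\label{thm:dsq}
For every MCS on $L$, the derivation $d$ has degree $-1$ and satisfies $d^2=0$. Thus $(\A,d)$ is a DGA.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:count}, $d$ is given by \eqref{eq:rec} and has degree $-1$. In characteristic two, $d^2$ is a derivation, so it suffices to check generators.

Call $Y$ \emph{flat} if $dY=Y^2$. If $Y'=Y*G$, then $dG=YG+GY'$. Differentiating and substituting for $dG$ gives
\[
d^2G=(dY+Y^2)G+G(dY'+Y'^2).
\]
So $Y*G$ is flat whenever $Y$ is flat and $d^2G=0$. Moreover, a flat strictly upper triangular matrix has $dY_{k,k+1}=(Y^2)_{k,k+1}=0$.

The matrix $Y_0=D$ is flat. Suppose that $Y_{t-1}$ is flat and $d^2=0$ on $\A_{t-1}$. Then $Z_t$ is flat, so $d^2b_t=d(Z_t)_{k_t,k_t+1}=0$, and so $Y_t$ is flat. At the end of the induction, $d^2a_i=d(Y_s)_{2i-1,2i}=0$.
\end{proof}

The proof also shows that the matrices $M_m$ of an MCS are flat for all $x_m$ between $b_1$ and $b_s$, since each is obtained from some $Y_t$ by a constant gauge transformation.

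\section{Equivalent MCSs have isomorphic DGAs}\label{sec:inv}

\subsection{A change of variables}
For a matrix sequence $\U$, define the constant matrices
\[
\Gamma_0=I,\qquad \Gamma_t=\overline{U}_1P_{k_1}\cdots\overline{U}_tP_{k_t}.
\]
Primes indicate the corresponding objects for a second sequence $\U'$.

\begin{lemma}\label{lem:change}
Let $\U$ and $\U'$ be matrix sequences with the same initial matrix $D$. There is a triangular automorphism $\Phi$ with $\Phi d=d'\Phi$. If $(\Gamma'_t)^{-1}\Gamma_t$ is upper triangular for every $t$, then $\Phi$ is without constant terms.
\end{lemma}

\begin{proof}
In this proof, $*$ is taken with respect to $d'$. We construct $\Phi$ on $\A_t$, together with a unitriangular matrix $W_t$ of degree $0$ over $\A_t$, so that
\[
\Phi d=d'\Phi\ \text{ on }\A_t,\qquad \Phi(Y_t)=Y'_t*W_t.
\]
Start with $W_0=I$. For the step from $t-1$ to $t$, write $b=b_t$, $k=k_t$ and $E=E_{k,k+1}$, and define
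\begin{equation}\label{eq:change}
\begin{gathered}
V=(U'_t)^{-1}\,W_{t-1}\,\Phi(U_t),\qquad v=V_{k,k+1},\qquad \Phi(b)=b+v,\\
W_t=B_k(b)^{-1}\,V\,B_k(b+v)=P_k\,(I+bE)\,V\,\bigl(I+(b+v)E\bigr)\,P_k.
\end{gathered}
\end{equation}
Here $V$ is unitriangular of degree $0$ over $\A_{t-1}$, so $v\in\A_{t-1}$ has degree $|b|$. The product between the two factors $P_k$ is unitriangular, and its $(k,k+1)$ entry is $b+v+(b+v)=0$. Hence $W_t$ is unitriangular.

The inductive hypothesis gives
\[
\Phi(Z_t)=\Phi(Y_{t-1})*\Phi(U_t)=Y'_{t-1}*\bigl(W_{t-1}\Phi(U_t)\bigr)=Z'_t*V.
\]
By Lemma~\ref{lem:gauge}(1), the $(k,k+1)$ entry of this equation is $\Phi(db)=d'b+d'v=d'\Phi(b)$. Thus $\Phi d=d'\Phi$ on $\A_t$, and
\[
\Phi(Y_t)=Z'_t*\bigl(VB_k(b+v)\bigr)=Z'_t*\bigl(B_k(b)W_t\bigr)=Y'_t*W_t.
\]
This completes the induction. Finally, put $\Phi(a_i)=a_i+(W_s)_{2i-1,2i}$. The added term has degree $1$, and Lemma~\ref{lem:gauge}(1) gives $\Phi(da_i)=d'\Phi(a_i)$.

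Now assume the condition on the $\Gamma_t$. Suppose inductively that $\Phi$ is without constant terms on $\A_{t-1}$ and that $\overline W_{t-1}=(\Gamma'_{t-1})^{-1}\Gamma_{t-1}$. Then $P_k\overline VP_k=(\Gamma'_t)^{-1}\Gamma_t$. This matrix is upper triangular and its $(k+1,k)$ entry is $\bar v$, so $\bar v=0$. It follows that $\Phi(b)$ has no constant term and that $\overline W_t=P_k\overline VP_k$, as required. The elements $\Phi(a_i)$ have degree $1$, so they have no constant term either.
\end{proof}

\subsection{Invariance under the MCS moves}

\begin{theorem}\label{thm:inv}
Equivalent MCSs on $L$ have DGAs that are isomorphic by a triangular automorphism of $\A$ without constant terms. In particular, their linearized complexes are isomorphic.
\end{theorem}

\begin{proof}
It is enough to treat MCSs $\C$ and $\C'$ that differ by one move, in a strip $T$. Let $\U$ and $\U'$ be their matrix sequences.

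Suppose that $T$ lies entirely to the left of $b_1$ or entirely to the right of $b_s$. With the base line just left of $b_1$, we have $\U=\U'$, and so $d=d'$. This covers every move of type (III). In all other cases we can take the base line to the left of $T$, so that $\U$ and $\U'$ have the same initial matrix. For a move of type (I), again $\U=\U'$.

For type (II), let a mark $H$ to the left of $b_t$ in $\C$ become the mark $H'=P_{k_t}HP_{k_t}$ to its right in $\C'$. Then $\Gamma_t=\Gamma'_tH'$, while $\Gamma_u=\Gamma'_u$ for $u\ne t$. Since $H'$ is upper triangular, Lemma~\ref{lem:change} applies.

For type (IV), let $\C'$ have the extra marks, inserted at a line $x_m$ between $b_{t-1}$ and $b_t$. Splitting the product $U_t$ at that line, we have
\[
U_t=RS,\qquad U'_t=R\,(I+D_mK+KD_m)\,S.
\]
For $\C$, the matrix $Y=Y_{t-1}*R=M_m$ is flat and has constant term $D_m$. Set
\[
N=I+YK+KY,
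\]
a unitriangular matrix of degree $0$ over $\A_{t-1}$. Then
\[
dN=Y^2K+KY^2=YN+NY,
\]
which says that $Y*N=Y$. Replacing $U_t$ by $RNS$ therefore changes neither $Z_t$ nor anything else in \eqref{eq:rec}. The resulting matrix sequence still has differential $d$, and its constant terms are the matrices of $\U'$. So it has the same $\Gamma_u$ as $\U'$ for every $u$, and Lemma~\ref{lem:change} applies.
\end{proof}

\section{Comparison with the Chekanov-Eliashberg DGA}\label{sec:CE}

Let $\epsilon:\A\to\Z_2$ be a unital algebra map that vanishes on generators of nonzero degree. Let $\U_\epsilon$ be the matrix sequence with initial matrix $J$ and with $U_t=I+\epsilon(b_t)E_{k_t,k_t+1}$.

\begin{lemma}\label{lem:eps}
The differential of $\U_\epsilon$ is $\partial^\epsilon$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:change} with $\U=(J;I,\dots,I)$ and $\U'=\U_\epsilon$. If $W_{t-1}=I$, then \eqref{eq:change} gives $V=I+\epsilon(b_t)E$, $\Phi(b_t)=b_t+\epsilon(b_t)$ and $W_t=I$. Hence $W_s=I$ and $\Phi(a_i)=a_i$. Thus $\Phi=\phi^\epsilon$, and $d'=\phi^\epsilon\partial\phi^\epsilon$.
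\end{proof}

\begin{theorem}\label{thm:Aform}
The marked crossings of an $A$-form MCS define an augmentation $\epsilon$, and $d=\partial^\epsilon$.
\end{theorem}

\begin{proof}
Let $\epsilon$ be $1$ on the marked crossings, which have degree $0$, and $0$ on all other generators. With the base line just right of the last left cusp, the matrix sequence of the MCS is $\U_\epsilon$. By Proposition~\ref{prop:count} and Lemma~\ref{lem:eps}, $d=\partial^\epsilon$. Since $d$ is without constant terms, $\epsilon$ is an augmentation.
\end{proof}

Henry \cite{He} showed that every augmentation comes from an $A$-form MCS and that every MCS is equivalent to one in $A$-form. These facts and Theorems~\ref{thm:inv} and~\ref{thm:Aform} imply our last statement, as in \cite{HR13}. We give a direct argument.

\begin{corollary}\label{cor:hom}
The graded groups that occur as $H_*(A,d_1)$ for an MCS on $L$ are exactly those that occur as $H_*(A,\partial_1^\epsilon)$ for an augmentation $\epsilon$.
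\end{corollary}

\begin{proof}
Let $(D;U_1,\dots,U_s)$ be the matrix sequence of an MCS. Let $Q$ be the matrix whose rows $2i-1$ and $2i$ are $e_{2i-1}$ and $e_{2i-1}D$. It has degree $0$, it is unitriangular by \eqref{eq:cusp}, and $JQ=QD$. So $D=J*Q$, and $d$ is also the differential of $(J;QU_1,U_2,\dots,U_s)$. Lemma~\ref{lem:change} gives a triangular automorphism with $\Phi\partial=d\Phi$. Since $d$ is without constant terms, $\epsilon(q)=\overline{\Phi(q)}$ defines an augmentation. Then $\Phi\phi^\epsilon$ is an isomorphism $(\A,\partial^\epsilon)\to(\A,d)$ without constant terms, so the linearized homologies agree.

Conversely, let $\epsilon$ be an augmentation. By Lemma~\ref{lem:eps}, the differential of $\U_\epsilon$ is without constant terms. Taking constant terms in \eqref{eq:rec} gives
\[
\overline Z_t=U_t\overline Y_{t-1}U_t,\quad
(\overline Z_t)_{k_t,k_t+1}=0,\quad
\overline Y_t=P_{k_t}\overline Z_tP_{k_t},\quad
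(\overline Y_s)_{2i-1,2i}=1.
\]
Mark the crossings on which $\epsilon$ is $1$. Use direct sums at the left cusps, the matrices $\overline Y_t$ and $\overline Z_t$ in the middle region, and successive quotients at the right cusps. As noted before \eqref{eq:cusp}, each quotient preserves the coefficients needed at the remaining cusps. The result is an $A$-form MCS, and Theorem~\ref{thm:Aform} gives $d=\partial^\epsilon$.
\end{proof}

\end{document}
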